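\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}

\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\lev}[2]{{#1}^{\langle #2\rangle}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Inf}{\mathrm{I}}
\newcommand{\TW}{\mathcal{T}}
\newcommand{\CW}{\mathcal{K}}
\DeclareMathOperator{\Av}{Av}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\begin{document}
\title[Lower bounds arising from permutation groups]{Lower bounds for adjacency labels and superpatterns arising from permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

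\begin{abstract}
\noindent
We show that adjacency labels for $n$-vertex graphs of twin-width at most $d$
need $(\frac{d+1}{4}-o(1))\log_2 n$ bits, and that even cographs need
$1.0002\log_2 n-O(1)$ bits. This answers in the negative the question whether
classes of bounded twin-width have induced-universal graphs of almost linear
size. For clique-width $k$, the optimal label length is $\Theta(k\log n)$.
The same method gives, for every $\varepsilon>0$, a proper permutation class
whose superpatterns have length $\Omega(n^{2-\varepsilon})$.
\end{abstract}

\maketitle

\section{Introduction}

Two kinds of universal objects meet in this paper: graphs that contain all
$n$-vertex members of a class as induced subgraphs, and permutations that
contain all $n$-permutations of a class as patterns. The former are called
induced-universal graphs. They are equivalent to adjacency labelling schemes,
in which every vertex receives a short label from which, together with the
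label of another vertex, their adjacency can be read off. The latter are called
superpatterns. (Precise definitions are given in Sections~\ref{sec:prelim}
and~\ref{sec:universal}. Logarithms are binary.)

Forests, graphs of bounded treewidth and planar graphs all have labels of
$(1+o(1))\log n$ bits, that is, induced-universal graphs with $n^{1+o(1)}$
vertices. These classes have bounded twin-width. Bonnet, Geniet, Kim,
Thomass\'e and Watrigant~\cite{TW2} proved that every class of bounded
twin-width has labels of $O(\log n)$ bits, and they raised the question whether
$(1+o(1))\log n$ bits always suffice. The usual counting argument is no obstacle
to this, because such classes contain few graphs. The known counterexamples
among classes with few graphs~\cite{BDSZZ} have unbounded twin-width.

Our main goal is to answer this question. The answer is negative in two strong
senses. Firstly, the coefficient of $\log n$ must grow at least linearly with
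the twin-width, so no absolute constant can replace $1+o(1)$. The examples have
bounded clique-width, and for that parameter the linear growth is optimal.
Secondly, the answer is negative already for twin-width $0$, that is, for
cographs. For permutations, we show that superpatterns for the separable
permutations have length $\Omega(n^{1.18})$, and that proper classes can
require exponents arbitrarily close to $2$, the exponent of the class of all
permutations.

The groups that we use resemble those of Lehtonen~\cite{Leh} and of Lehtonen and
P\"oschel~\cite{LehPos}. A pattern of a product is a product of patterns.
Therefore the permutations whose patterns lie in a given group form a group
again, and one obtains a sequence of groups that can be analysed one level at a
time. When all patterns are constrained, as in~\cite{Leh}, such a sequence
either consists of symmetric groups or collapses to very small groups. We
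constrain only the patterns that occur on the transversals of a block system.
The resulting groups stay inside a proper class, but they keep growing. Our main
technical tool (Lemma~\ref{lem:levels}) says that a universal object must pay
for the growth at each level separately. Thus the counting argument, which
yields only a constant factor when it is used once, can be used at all
$\Theta(\log n)$ levels, and these factors multiply.

Section~\ref{sec:prelim} contains the basic definitions, and
Section~\ref{sec:universal} reviews earlier work. The groups and the main lemma
are introduced in Section~\ref{sec:tools}. We then treat substitution-closed
permutation classes (Section~\ref{sec:perm}), graphs of bounded clique-width and
twin-width (Section~\ref{sec:width}), and cographs
(Section~\ref{sec:cographs}). Section~\ref{sec:concluding} sums up the results.


\section{Permutation patterns, graphs and entropy}
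\label{sec:prelim}

We write $[n]:=\{1,\dots,n\}$ and denote the symmetric group on $[n]$ by $S_n$.
Maps are composed from right to left. For a set $I\subseteq[n]$ with $\ell$
elements, let $e_I\colon[\ell]\to I$ be the increasing bijection. The
\emph{pattern} of $\pi\in S_n$ on $I$ is
\[
\pi_I:=e_{\pi(I)}^{-1}\circ\pi\circ e_I\in S_\ell .
\]
It records the relative order of the values of $\pi$ on $I$. A permutation
\emph{involves} its patterns and \emph{avoids} all other permutations. A
\emph{permutation class} is a set $C$ of permutations closed under taking
patterns. It is \emph{proper} if some permutation is missing from it. We write
$C^{(n)}:=C\cap S_n$, and $\Av(\tau)$ is the class of permutations avoiding
$\tau$.

The following identity is the link between patterns and groups
in~\cite{Leh,LehPos}.

\begin{lemma}[Lehtonen, P\"oschel~\cite{LehPos}]
\label{lem:product}
For $\pi,\tau\in S_n$ and $I\subseteq[n]$, we have
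$(\pi\tau)_I=\pi_{\tau(I)}\,\tau_I$.
\end{lemma}

\begin{proof}
The right side equals
$e_{\pi\tau(I)}^{-1}\,\pi\,e_{\tau(I)}\,e_{\tau(I)}^{-1}\,\tau\,e_I$.
\end{proof}

For $\rho\in S_m$, the \emph{inflation} $\rho[\sigma_1,\dots,\sigma_m]$ is
obtained by replacing the $j$-th entry of $\rho$ by a run of consecutive
positions that carries consecutive values and has pattern $\sigma_j$. A class
is \emph{substitution-closed} if it contains all inflations of its members by
its members. A permutation of length at least $4$ is \emph{simple} if it is not
an inflation of shorter permutations. The \emph{separable} permutations form the
smallest substitution-closed class containing $12$ and $21$.

\begin{fact}
\label{fact:perm}
If $\tau$ is simple, then $\Av(\tau)$ is substitution-closed. The separable
permutations are counted by the large Schr\"oder numbers; there are $8558$ of
length $8$. (See, e.g., \cite{Kitaev}.)
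\end{fact}

Graphs are finite and simple. Two disjoint sets of vertices are
\emph{homogeneous} if either all or none of the possible edges between them are
present. A graph has \emph{twin-width} at most $d$ if one can pass from the
partition of its vertex set into singletons to the partition with one part by
merging two parts at a time, so that at every moment each part is homogeneous
with all but at most $d$ of the other parts~\cite{TW1}. A graph has
\emph{clique-width} at most $k$ if it can be built, using $k$ colours, from
single coloured vertices by taking disjoint unions, by adding all edges between
two different colours, and by changing one colour into another.
\emph{Cographs} are built from single vertices by disjoint unions and complete
joins. They are exactly the graphs of twin-width $0$, and exactly the graphs of
clique-width at most $2$.

We denote by $\TW_d$ the class of graphs of twin-width at most $d$ and by
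$\CW_k$ the class of graphs of clique-width at most $k$. Both are closed under
adding isolated vertices.

All random variables take finitely many values. We write $\Ent$ for Shannon
entropy and $\Inf$ for mutual information. We use only the chain rule,
subadditivity, the fact that conditioning does not increase entropy, and the
bound $\log m$ on the entropy of a variable with at most $m$ values
(see~\cite{CovTho}).


\section{Universal graphs and superpatterns}
\label{sec:universal}

\begin{definition}
For a graph class $\mathcal{C}$, let $u(\mathcal{C},n)$ be the least number of
vertices of a graph that contains every $n$-vertex member of $\mathcal{C}$ as
an induced subgraph. For a permutation class $C$, let $s(C,n)$ be the least
length of a permutation that involves every member of $C^{(n)}$.
\end{definition}

An \emph{adjacency labelling scheme} assigns distinct binary strings of a fixed
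length to the vertices of each $n$-vertex member of $\mathcal{C}$, in such a way
that a decoder that does not know the graph can tell from two labels whether
the vertices are adjacent. Regarding the labels as the vertices of a universal
graph, one sees that the optimal length is $\lceil\log u(\mathcal{C},n)\rceil$;
this goes back to Kannan, Naor and Rudich~\cite{KNR}. The optimal length is
$\log n+O(1)$ for forests~\cite{ADK}, and it is $(1+o(1))\log n$ for graphs of
bounded treewidth~\cite{GavLab} and for planar graphs~\cite{DEGJMM}. For bounded
clique-width it is $O(\log n)$~\cite{CouVan,Spinrad}. More generally, the
following holds.

\begin{theorem}[Bonnet, Geniet, Kim, Thomass\'e, Watrigant~\cite{TW2}]
\label{thm:TW2}
For every $d$ there is a constant $c$ such that $\TW_d$ has at most $n!\,c^n$
members with vertex set $[n]$, and $\log u(\TW_d,n)=O(\log n)$.
\end{theorem}

The classical lower bound~\cite{Moon} compares $u(\mathcal{C},n)^n$ with the
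number of members of $\mathcal{C}$ on the vertex set $[n]$. By the first part of
Theorem~\ref{thm:TW2}, it gives nothing beyond a linear bound on $u(\TW_d,n)$.
Hatami and Hatami~\cite{HatHat} went past this bound with randomly chosen
classes, and their method led to the following result, which is the closest
predecessor of ours.

\begin{theorem}[Bonnet, Duron, Sylvester, Zamaraev, Zhukovskii~\cite{BDSZZ}]
\label{thm:BDSZZ}
For every $t$ there is a subgraph-closed class that has $2^{O(n)}$ graphs on $n$
vertices up to isomorphism, but has no adjacency labelling scheme with labels of
at most $t\log n$ bits.
\end{theorem}

The classes constructed for Theorem~\ref{thm:BDSZZ} have unbounded twin-width.
We are not aware of an earlier bound of the form $n^{1+\varepsilon}$ on
$u(\mathcal{C},n)$ for any class of bounded twin-width. A lower bound of
$1.008\log n-O(1)$ bits is known for labels from which the label of the nearest
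common ancestor in a tree can be computed~\cite{AHL}. In that problem, however,
the decoder returns a whole label and not just one bit.

The situation for permutations is similar. The class of all permutations has
$s(C,n)=\Theta(n^2)$; the lower bound is by counting~\cite{Arratia}, and
$n(n+1)/2$ is an upper bound~\cite{Miller}. For a proper class, counting gives
only a linear bound, by the Marcus--Tardos theorem~\cite{MarTar}. Superpatterns
of proper classes were studied by Bannister, Cheng, Devanny and
Eppstein~\cite{BCDE}, and the layered permutations are known to need length
$\Theta(n\log n)$~\cite{AEPV}. Again we know of no earlier bound of the form
$n^{1+\varepsilon}$ on $s(C,n)$ for a proper class $C$. (Note that we do not
require the superpattern itself to lie in $C$.)

Table~\ref{table:results} lists our main results. Their proofs do not depend on
the results quoted in this section.

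\begin{table}[ht]
\begin{center}
\begin{tabular}{lll}
\toprule
Class & Size of a universal object & Result\\
\midrule
separable permutations & $\Omega(n^{1.18})$ & Theorem~\ref{thm:perm}\\
$\Av(\tau)$, $\tau\in S_m$ simple & $\Omega(n^{2-2/\ln(m-1)})$ & Theorem~\ref{thm:perm}\\
twin-width at most $d$ & $\Omega(n^{(d+1)/4})$ & Theorem~\ref{thm:width}\\
clique-width at most $k$, $k\geq2$ & $n^{\Theta(k)}$ & Theorem~\ref{thm:width}\\
cographs & $\Omega(n^{1.0002})$ & Theorem~\ref{thm:cographs}\\
\bottomrule
\end{tabular}
\end{center}
\medskip
\caption{Overview of the results.}
\label{table:results}
\end{table}


\section{Tools and notation, level sequences}
\label{sec:tools}

A \emph{transversal} of a partition is a set that contains exactly one element
of each block. Fix an integer $b\geq2$.

\begin{definition}
For $0\leq i\leq h$, let $\Pi_i$ be the partition of $[b^h]$ into $b^i$
intervals of equal length, numbered from left to right. Let $W_h$ be the group
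of all permutations of $[b^h]$ that map $\Pi_i$-blocks onto $\Pi_i$-blocks for
every $i$. For $\pi\in W_h$, let $\lev{\pi}{i}\in W_i$ be the permutation that
$\pi$ induces on the numbers of the $\Pi_i$-blocks. For $G\subseteq W_h$, put
$\lev{G}{i}:=\{\lev{\pi}{i}\mid\pi\in G\}$. We call
$\lev{G}{0},\dots,\lev{G}{h}$ the \emph{level sequence} of $G$.
\end{definition}

\begin{lemma}
\label{lem:transversal}
Let $\pi,\tau\in W_h$, let $0\leq j\leq i\leq h$, and let $T$ be a transversal
of $\Pi_i$.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item\label{tr:1} $\pi_T=\lev{\pi}{i}$, and $\pi(T)$ is a transversal of $\Pi_i$.
\item\label{tr:2} $\lev{(\pi\tau)}{i}=\lev{\pi}{i}\lev{\tau}{i}$.
\item\label{tr:3} $\lev{(\lev{\pi}{i})}{j}=\lev{\pi}{j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blocks are intervals and $\pi$ permutes them. Hence the images of points
from two different blocks are ordered in the same way as the images of those
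blocks, which gives \ref{tr:1}. By \ref{tr:1} and Lemma~\ref{lem:product},
\[
\lev{(\pi\tau)}{i}=(\pi\tau)_T=\pi_{\tau(T)}\tau_T=\lev{\pi}{i}\lev{\tau}{i}.
\]
In \ref{tr:3}, both sides describe the action of $\pi$ on the $\Pi_j$-blocks.
\end{proof}

Thus the transversal patterns of a subgroup of $W_h$ form a group, and the
members of $W_h$ whose transversal patterns lie in a given subgroup of $W_i$
form a group as well. This is the counterpart of the correspondence studied
in~\cite{Leh}. There, by a theorem of Atkinson and Beals~\cite{AtkBea}, every
sequence other than that of the symmetric groups eventually consists of cyclic
groups, dihedral groups, or groups of bounded order. Here the levels can keep
growing.

We call a nonempty set $G\subseteq W_h$ \emph{balanced} if, for every $i$, all
fibres of the map $G\to\lev{G}{i}$ have the same size. If $\gamma$ is uniformly
distributed on a balanced set $G$, then $\lev{\gamma}{i}$ is uniformly
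distributed on $\lev{G}{i}$. By Lemma~\ref{lem:transversal}\ref{tr:2}, every
subgroup of $W_h$ is balanced.

\begin{example}
\label{ex:wreath}
For a nonempty set $R\subseteq S_b$, let $R_0:=S_1$, and let $R_i$ consist of
the inflations $\rho[\sigma_1,\dots,\sigma_{b^{i-1}}]$ with $\rho\in R_{i-1}$
and all $\sigma_j\in R$. Then $R_h$ is a balanced subset of $W_h$ with level
sequence $R_0,\dots,R_h$, and
\[
\card{R_i}/\card{R_{i-1}}=\card{R}^{b^{i-1}}.
\]
If $R$ is a group, then $R_h$ is its iterated wreath product. For $R=S_b$ we get
$R_h=W_h$.
\end{example}

We now come to the main lemma. In its applications, $\varphi$ is an embedding of
a random object into a universal one, and $Z_i$ is the $i$-th level of that
object. The embedding may depend on the whole object in an arbitrary way. The
use of entropy to make independent costs add up is familiar from direct sum
theorems in communication complexity (see, e.g., \cite{CSWY}).

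\begin{lemma}
\label{lem:levels}
Let $X$ and $U$ be nonempty finite sets. Let $\Lambda_0,\dots,\Lambda_h$ be
partitions of $X$ such that every $\Lambda_{i-1}$-block is the union of exactly
$b$ blocks of $\Lambda_i$. Let $\varphi\colon X\to U$ be a random map, and let
$Z_0,\dots,Z_h$ be random variables, with $Z_0$ constant. Assume that for
$1\leq i\leq h$,
\begin{enumerate}[label=\upshape{(\alph*)}]
\item\label{lv:a} $Z_{i-1}$ is a function of $Z_i$, and
\item\label{lv:b} for every transversal $T$ of $\Lambda_i$, the variable $Z_i$
is a function of the restriction $\varphi|_T$.
\end{enumerate}
Then
\[
\log\card{U}\geq\sum_{i=1}^{h}\frac{\Ent(Z_i)-\Ent(Z_{i-1})}{\card{\Lambda_i}}.
\]
\end{lemma}

\begin{proof}
For $0\leq i\leq h$, put
\[
a_i:=\frac{1}{\card{\Lambda_i}}\max_T\Ent(\varphi|_T\mid Z_i),
\]
where $T$ ranges over the transversals of $\Lambda_i$. Then
$a_0\leq\log\card{U}$ and $a_h\geq0$.

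Let $i\geq1$, and let $T$ be a transversal of $\Lambda_i$ that attains the
maximum. By \ref{lv:a}, \ref{lv:b} and the chain rule,
\[
\Ent(\varphi|_T\mid Z_{i-1})
=\Ent(Z_i\mid Z_{i-1})+\Ent(\varphi|_T\mid Z_i)
=\Ent(Z_i)-\Ent(Z_{i-1})+\card{\Lambda_i}\,a_i .
\]
The set $T$ has exactly $b$ elements in each $\Lambda_{i-1}$-block, so it is a
disjoint union of transversals $T_1,\dots,T_b$ of $\Lambda_{i-1}$. By
subadditivity,
\[
\Ent(\varphi|_T\mid Z_{i-1})
\leq\sum_{j=1}^{b}\Ent(\varphi|_{T_j}\mid Z_{i-1})
\leq b\,\card{\Lambda_{i-1}}\,a_{i-1}
=\card{\Lambda_i}\,a_{i-1}.
\]
Hence $a_{i-1}-a_i\geq(\Ent(Z_i)-\Ent(Z_{i-1}))/\card{\Lambda_i}$, and the claim
follows by summing over $i$.
\end{proof}


\section{Substitution-closed permutation classes}
\label{sec:perm}

We first bound the length of a permutation that involves every element of a
group in terms of the level sequence of that group. The same proof works for
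balanced sets.

\begin{proposition}
\label{prop:group}
Let $G$ be a subgroup of $W_h$ or, more generally, a balanced subset of $W_h$.
If $\sigma\in S_N$ involves every member of $G$, then
\[
\log N\geq\frac{h\log b!}{b}
+\sum_{i=1}^{h}\frac{1}{b^i}\log\frac{\card{\lev{G}{i}}}{\card{\lev{G}{i-1}}}.
\]
\end{proposition}

\begin{proof}
For each $\gamma\in G$, fix an increasing map $f_\gamma\colon[b^h]\to[N]$ such
that the pattern of $\sigma$ on the image of $f_\gamma$ is $\gamma$. Choose
$\alpha\in W_h$ and $\gamma\in G$ independently and uniformly at random, and put
\[
\varphi:=f_\gamma\circ\alpha,\qquad Z_i:=(\lev{\alpha}{i},\lev{\gamma}{i}).
\]
We apply Lemma~\ref{lem:levels} with $\Lambda_i:=\Pi_i$ and $U:=[N]$.
Condition~\ref{lv:a} holds by Lemma~\ref{lem:transversal}\ref{tr:3}.

Let $T$ be a transversal of $\Pi_i$. The relative order of the values of
$\varphi$ on $T$ is given by $\alpha_T=\lev{\alpha}{i}$. The relative order of
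the values of $\sigma\circ\varphi$ on $T$ is given by
$(\gamma\alpha)_T=\lev{\gamma}{i}\lev{\alpha}{i}$. Since $\sigma$ is fixed,
$\varphi|_T$ determines both of these permutations, and therefore it determines
$Z_i$. This verifies \ref{lv:b}.

Finally, $\Ent(Z_i)=\log\card{W_i}+\log\card{\lev{G}{i}}$, and
$\card{W_i}/\card{W_{i-1}}=(b!)^{b^{i-1}}$ by Example~\ref{ex:wreath}. As
$\card{\Pi_i}=b^i$, Lemma~\ref{lem:levels} gives the stated inequality.
\end{proof}

\begin{theorem}
\label{thm:perm}
Let $C$ be a substitution-closed class that contains $12$ or $21$. Then for all
$b\geq2$ and $n\geq1$,
\[
s(C,n)\geq(n/b)^{\theta},\qquad\text{where }
\theta:=\frac{\log(b!\,\card{C^{(b)}})}{b\log b}.
\]
In particular, the following statements hold.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item\label{pm:1} If $C$ is the class of separable permutations, then
$s(C,n)\geq(n/8)^{1.18}$ for $n\geq8$.
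\item\label{pm:2} If $\tau$ is a simple permutation of length $m$, then
$s(\Av(\tau),n)=\Omega(n^{2-2/\ln(m-1)})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h:=\lfloor\log_b n\rfloor$ and $R:=C^{(b)}$. The set $R_h$ of
Example~\ref{ex:wreath} is contained in $C$. Each of its members is a pattern of
a member of $C^{(n)}$, because we may repeatedly inflate an entry by $12$ or
$21$. Hence Proposition~\ref{prop:group} yields
\[
\log s(C,n)\geq\frac{h}{b}\bigl(\log b!+\log\card{R}\bigr)=\theta\log b^h ,
\]
and $b^h>n/b$.

For \ref{pm:1}, take $b=8$. By Fact~\ref{fact:perm},
$\theta=\frac1{24}\log(40320\cdot8558)>1.18$. For \ref{pm:2}, take $b=m-1$. Then
$C^{(b)}=S_b$, and the inequality $b!\geq(b/e)^b$ gives $\theta\geq2-2/\ln b$.
\end{proof}


\section{Graphs of bounded clique-width and twin-width}
\label{sec:width}

In this section $b=2$, so that $W_h$ is a Sylow $2$-subgroup of $S_{2^h}$ and
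$\card{W_h}=2^{2^h-1}$. A graph on $k$ copies of $[2^h]$ has room for the
inversions of $k^2$ elements of this group.

\begin{definition}
Let $\gamma=(\gamma_{pq})_{p,q\in[k]}$ be a family of elements of $W_h$. The
graph $\Gamma(\gamma)$ has vertex set $[2^h]\times[k]$. For $x<y$, the vertices
$(x,p)$ and $(y,q)$ are adjacent if and only if
$\gamma_{pq}(x)>\gamma_{pq}(y)$. There are no other edges.
\end{definition}

\begin{fact}
\label{fact:blocks}
Let $B$ and $B'$ be the $\Pi_i$-blocks with numbers $j<j'$, and let
$p,q\in[k]$. By Lemma~\ref{lem:transversal}\ref{tr:1}, the sets $B\times\{p\}$
and $B'\times\{q\}$ are homogeneous in $\Gamma(\gamma)$, and they are completely
joined if and only if $\lev{\gamma_{pq}}{i}(j)>\lev{\gamma_{pq}}{i}(j')$.
\end{fact}

\begin{lemma}
\label{lem:small-width}
The graph $\Gamma(\gamma)$ has clique-width at most $2k$ and twin-width at most
$2k-2$.
\end{lemma}

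\begin{proof}
For $i=h,h-1,\dots,0$ and each $B\in\Pi_i$, we build the subgraph induced on
$B\times[k]$, with $(x,p)$ coloured $p$. For $i=h$ it consists of $k$ isolated
vertices. For $i<h$, let $B'$ and $B''$ be the two $\Pi_{i+1}$-blocks in $B$.
In the graph built for $B''$, change each colour $q$ into $k+q$, and take the
disjoint union with the graph built for $B'$. By Fact~\ref{fact:blocks}, the
missing edges are obtained by joining suitable pairs of colours $p$ and $k+q$.
Then change each colour $k+q$ back into $q$. This construction uses $2k$
colours.

For the twin-width, process the blocks $B$ with $i<h$ in the same order, one at
a time. When $B$ is processed, merge $B'\times\{p\}$ with $B''\times\{p\}$ for
$p=1,\dots,k$. Call a block \emph{current} if it is maximal among the singletons
and the blocks for which a merge has been made. At any moment, the current
blocks partition $[2^h]$. Every part lies in a set $B\times\{p\}$ with $B$
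current, and for each current $B$ there are at most $2k-1$ parts in
$B\times[k]$. Two different current blocks lie in different blocks of $\Pi_i$
for some $i$, so parts belonging to them are homogeneous by
Fact~\ref{fact:blocks}. Hence each part is homogeneous with all but at most
$2k-2$ others. The last $k$ parts may be merged in any order.
\end{proof}

\begin{proposition}
\label{prop:host}
If a graph $U$ contains all the graphs $\Gamma(\gamma)$, for given $h$ and $k$,
as induced subgraphs, then $U$ has at least $2^{kh/2}$ vertices.
\end{proposition}

\begin{proof}
For each $\gamma$, fix an embedding of $\Gamma(\gamma)$ into $U$ as an induced
subgraph. Choose the permutations $\gamma_{pq}\in W_h$ independently and
uniformly at random, and let $\varphi$ be the corresponding embedding. Put
\[
\Lambda_i:=\{B\times\{p\}\mid B\in\Pi_i,\ p\in[k]\},\qquad
Z_i:=(\lev{\gamma_{pq}}{i})_{p,q\in[k]}.
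\]
Condition~\ref{lv:a} of Lemma~\ref{lem:levels} holds by
Lemma~\ref{lem:transversal}\ref{tr:3}. Let $T$ be a transversal of $\Lambda_i$.
Since $U$ is fixed, $\varphi|_T$ determines which pairs of elements of $T$ are
adjacent in $\Gamma(\gamma)$. By Fact~\ref{fact:blocks}, it therefore determines
the inversions of every $\lev{\gamma_{pq}}{i}$, and hence these permutations
themselves. This verifies \ref{lv:b}.

We have $\Ent(Z_i)=k^2\log\card{W_i}=k^2(2^i-1)$ and $\card{\Lambda_i}=k2^i$.
Thus each of the $h$ terms in Lemma~\ref{lem:levels} equals $k/2$.
\end{proof}

For clique-width, this is matched by the standard labelling along a balanced
decomposition (cf.~\cite{CouVan,Spinrad}). We give the argument in order to
display the dependence on $k$.

\begin{lemma}
\label{lem:upper}
For all $k$ and $n$, we have $\log u(\CW_k,n)\leq(k+1)\log_{3/2}n$.
\end{lemma}

\begin{proof}
Consider a construction of an $n$-vertex graph with $k$ colours. Its disjoint
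unions form a rooted binary tree whose leaves are the vertices of the graph. The
set $A_z$ of leaves below a node $z$ is divided into at most $k$ classes by the
colours at that stage, and vertices of the same class have the same neighbours
outside $A_z$.

Let $S$ be a set of at least two vertices. Descending from the root, always to a
child that has at least as many elements of $S$ below it as its sibling, we find
a node $z$ with $\frac13\card{S}\leq\card{S\cap A_z}\leq\frac23\card{S}$. Append
a record of $k+1$ bits to the label of each vertex of $S$. For a vertex in
$A_z$, the record is $0$ followed by the unit vector indicating its class. For
any other vertex, it is $1$ followed by the vector indicating the classes to
which it is adjacent. Start with the whole vertex set, and continue recursively
with $S\cap A_z$ and $S\setminus A_z$.

Every vertex receives at most $\log_{3/2}n$ records; pad the labels with zeros
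to equal length. For two distinct vertices, the first position at which their
records have different leading bits is the step at which they were separated.
These two records determine their adjacency.
\end{proof}

\begin{theorem}
\label{thm:width}
For all $n\geq k\geq1$,
\[
u(\CW_{2k}\cap\TW_{2k-2},\,n)\geq\Bigl(\frac{n}{2k}\Bigr)^{k/2}.
\]
In particular, the following statements hold.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item\label{wd:1} For every fixed $d\geq0$, we have
$u(\TW_d,n)=\Omega(n^{(d+1)/4})$.
\item\label{wd:2} For all $k\geq2$ and $n\geq k^2$, we have
\[
\tfrac1{12}\,k\log n\leq\log u(\CW_k,n)\leq3k\log n .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h:=\lfloor\log(n/k)\rfloor$, and add isolated vertices to the graphs
$\Gamma(\gamma)$ so that they have $n$ vertices. By Lemma~\ref{lem:small-width}
and Proposition~\ref{prop:host}, a universal graph has at least
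$2^{kh/2}\geq(n/2k)^{k/2}$ vertices.

For \ref{wd:1}, use this bound with $k=\lfloor d/2\rfloor+1\geq(d+1)/2$. For
\ref{wd:2}, use it with $k':=\lfloor k/2\rfloor\geq k/3$ in place of $k$, and
note that $n/2k'\geq\sqrt n$. The upper bound follows from
Lemma~\ref{lem:upper}.
\end{proof}


\section{Cographs}
\label{sec:cographs}

Theorem~\ref{thm:width} does not give a superlinear bound for twin-width $0$,
and a finer argument is needed there. In Proposition~\ref{prop:group}, the fact
that distinct points have distinct images contributed only $\frac1b\log b!$ per
level, which is less than $\log b$. Cographs do not offer enough other entropy
for us to afford this loss. We avoid it by replacing transversals with
independent random samples, and entropy with mutual information.

Let $\Omega$ be the set of rooted unordered trees with leaf set $[5]$ in which
every internal node has at least two children. Counting by the number of
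internal nodes, we get
\[
\card{\Omega}=1+25+105+105=236 .
\]
What matters below is that $236>5!$.

Fix $h\geq1$, and let $X:=[5]^h$ be the set of words of length $h$. For a word
$v$ of length at most $h$, let $X_v$ be the set of words in $X$ with prefix $v$.
For each word $v$ of length less than $h$, choose $\omega_v\in\Omega$
independently and uniformly at random, and let $\omega$ be the family of all
these trees. Glue them into one tree by identifying the leaf $j$ of $\omega_v$
with the root of $\omega_{vj}$ if $\card{vj}<h$, and with the word $vj\in X$ if
$\card{vj}=h$. Let $\Gamma(\omega)$ be the graph on $X$ in which two distinct
words are adjacent if and only if their nearest common ancestor in the glued
tree has even depth. This is a cograph: nodes of even depth correspond to
complete joins, and nodes of odd depth to disjoint unions.

Let $U$ be a graph with $N$ vertices that contains every $\Gamma(\omega)$ as an
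induced subgraph. Fix an embedding for each value of $\omega$, and denote the
resulting random injective map by $\varphi$.

Put $r:=2000$. For every word $v$ with $\card{v}<h$ and every $t\in[r]$, choose
$x_{v,t}\in X_v$ uniformly at random, independently of each other and of
$\omega$. Let $q_{v,t}\in[5]$ be the letter that follows the prefix $v$ in
$x_{v,t}$. We write
\[
Y_v:=(\varphi(x_{v,t}))_{t\in[r]},\qquad Q_v:=(q_{v,t})_{t\in[r]},
\]
and, for $0\leq i<h$,
\[
Y_i:=(Y_v)_{\card{v}=i},\qquad Z_i:=(\omega_v)_{\card{v}<i},\qquad
a_i:=\frac{\Inf(Y_i;\omega\mid Z_i)}{r\,5^i}.
\]

The first lemma says that the images of the samples reveal $\omega_v$ and $Q_v$,
up to a renaming of the five letters.

\begin{lemma}
\label{lem:decode}
If $\card{v}\leq h-2$, then $\Ent(\omega_v,Q_v\mid Y_v)\leq\log120+0.001$.
\end{lemma}

\begin{proof}
Let $E$ be the event that each letter occurs in $Q_v$ more than $2r/15$ times
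and fewer than $4r/15$ times, and that each of the $25$ sets $X_{vjj'}$ contains
some $x_{v,t}$. By Hoeffding's inequality, the probability $\eta$ that $E$ fails
satisfies
\[
\eta\leq10\,e^{-2r/225}+25\,(24/25)^r<2\cdot10^{-7}.
\]

Let $D$ be the graph on $[r]$ in which $t$ and $t'$ are adjacent if and only if
$x_{v,t}$ and $x_{v,t'}$ are adjacent in $\Gamma(\omega)$. It is determined by
$Y_v$. For a node $z$ of $\omega_v$, regarded as a node of the glued tree, let
$R_z$ be the set of all $t$ such that $x_{v,t}$ lies below $z$.

Assume that $E$ holds. Every node $z$ of $\omega_v$, including its leaves, has
at least two children in the glued tree, and each of them has some $x_{v,t}$ at
or below it. If $z$ has even depth, it follows that $D[R_z]$ is connected and
its complement is disconnected. If $z$ has odd depth, then $D[R_z]$ is
disconnected and its complement is connected. Since the parity of the depth
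alternates, we obtain the following for an internal node $z$ of $\omega_v$: the
sets $R_{z'}$, where $z'$ ranges over the children of $z$, are exactly the
components of whichever of $D[R_z]$ and its complement is disconnected.
Moreover, $z$ is a leaf of $\omega_v$ if and only if $\card{R_z}<4r/15$.

Starting from the root, for which $R_z=[r]$, we can thus recover from $D$ all
the sets $R_z$ and the tree that they form. The leaves of this tree are the five
sets $\{t\mid q_{v,t}=j\}$. Consequently, given $Y_v$ and the occurrence of $E$,
there are at most $5!=120$ possibilities for $(\omega_v,Q_v)$.

In any case there are at most $236\cdot5^r$ possibilities. The indicator of $E$
has entropy less than $10^{-5}$, so
\[
\Ent(\omega_v,Q_v\mid Y_v)\leq10^{-5}+\log120+\eta\,(\log236+r\log5)
\leq\log120+0.001.\qedhere
\]
\end{proof}

The second lemma takes the place of the splitting of a transversal in the proof
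of Lemma~\ref{lem:levels}.

\begin{lemma}
\label{lem:subsample}
Let $1\leq i<h$, and put $Q:=(Q_v)_{\card{v}=i-1}$. Then
\[
\Inf(Y_{i-1};\omega\mid Z_i,Q)\geq r\,5^{i-1}a_i .
\]
\end{lemma}

\begin{proof}
The coordinates of $Y_i$ are indexed by $J:=[5]^i\times[r]$. For $S\subseteq J$,
put $F(S):=\Inf(Y_i|_S;\omega\mid Z_i)$. Given $\omega$, these coordinates are
independent, and each is uniformly distributed on $5^{h-i}$ values because
$\varphi$ is injective. Hence
\[
F(S)=\Ent(Y_i|_S\mid Z_i)-\card{S}\log5^{h-i}.
\]
In particular, $F$ is subadditive on disjoint sets.

For a possible value $q$ of $Q$, let
\[
S(q):=\{(vq_{v,t},\,t)\mid\card{v}=i-1,\ t\in[r]\}\subseteq J .
\]
Conditionally on $Q=q$, the words $x_{v,t}$ are independent of each other and of
$\omega$, and $x_{v,t}$ is uniformly distributed on $X_{vq_{v,t}}$. Therefore
$(Y_{i-1},\omega)$ is then distributed like $(Y_i|_{S(q)},\omega)$, and
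\[
\Inf(Y_{i-1};\omega\mid Z_i,Q)=\mathbb{E}\,F(S(Q)).
\]
For $j\in[5]$, let $q+j$ be obtained by adding $j$ modulo $5$ to every entry of
$q$. The five sets $S(q+j)$ partition $J$, and $Q+j$ has the same distribution
as $Q$. Thus $5\,\mathbb{E}\,F(S(Q))\geq F(J)=r\,5^ia_i$.
\end{proof}

\begin{lemma}
\label{lem:gain}
For $1\leq i<h$, we have $a_{i-1}\geq a_i+0.97/r$.
\end{lemma}

\begin{proof}
Write $Y:=Y_{i-1}$, and let $Q$ be as in Lemma~\ref{lem:subsample}. The variable
$Z_{i-1}$ is a function of $Z_i$, the variable $Z_i$ is a function of $\omega$,
and $Q$ is independent of $\omega$. By the chain rule,
\begin{align*}
\Inf(Y;\omega\mid Z_{i-1})
&\geq\Inf(Y,Q;\omega\mid Z_{i-1})-\Ent(Q\mid Y,Z_{i-1})\\
&=\Inf(Y,Q;Z_i\mid Z_{i-1})+\Inf(Y;\omega\mid Z_i,Q)-\Ent(Q\mid Y,Z_{i-1})\\
&=\Ent(Z_i\mid Z_{i-1})-\Ent(Z_i,Q\mid Y,Z_{i-1})+\Inf(Y;\omega\mid Z_i,Q).
\end{align*}
The first term in the last line equals $5^{i-1}\log236$. By subadditivity and
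Lemma~\ref{lem:decode},
\[
\Ent(Z_i,Q\mid Y,Z_{i-1})\leq\sum_{\card{v}=i-1}\Ent(\omega_v,Q_v\mid Y_v)
\leq5^{i-1}(\log120+0.001).
\]
The third term is at least $r\,5^{i-1}a_i$ by Lemma~\ref{lem:subsample}. It
remains to divide by $r\,5^{i-1}$ and to note that $\log(236/120)>0.975$.
\end{proof}

\begin{theorem}
\label{thm:cographs}
For the class $\TW_0$ of cographs, $u(\TW_0,n)=\Omega(n^{1.0002})$.
\end{theorem}

\begin{proof}
Let $n\geq5$ and $h:=\lfloor\log_5n\rfloor$. A graph $U$ that contains all
$n$-vertex cographs as induced subgraphs contains every $\Gamma(\omega)$, so the
preceding lemmas apply to it. Since $a_{h-1}\geq0$, Lemma~\ref{lem:gain} gives
$a_0\geq0.97(h-1)/r$. On the other hand, $Z_0$ is constant and $\varphi$ is
injective, so
\[
r\,a_0=\Ent(Y_0)-\Ent(Y_0\mid\omega)\leq r\log N-r\log5^h .
\]
Consequently,
\[
\log N\geq h\log5+\frac{0.97\,(h-1)}{2000}\geq1.0002\log5^h-1 ,
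\]
and $5^h>n/5$.
\end{proof}


\section{Concluding remarks}
\label{sec:concluding}

In terms of labels and exponents, the results of the preceding sections read as
follows.

\begin{corollary}
\label{cor:summary}
The following statements hold.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item For no $d\geq0$ do the graphs of twin-width at most $d$ have adjacency
labels of $(1+o(1))\log n$ bits.
\item For every $t$ there is a class of bounded clique-width and bounded
twin-width that has no adjacency labels of $t\log n$ bits.
\item The optimal label length for graphs of clique-width at most $k$ is
$\Theta(k\log n)$, uniformly for $k\geq2$ and $n\geq k^2$.
\item The supremum of $\liminf_{n\to\infty}\log s(C,n)/\log n$ over all infinite
proper permutation classes $C$ equals $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (i) follows from Theorem~\ref{thm:cographs}, since
$\TW_0\subseteq\TW_d$. Statements (ii) and (iii) are contained in
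Theorem~\ref{thm:width}. For (iv), combine Theorem~\ref{thm:perm}\ref{pm:2} and
the existence of arbitrarily long simple permutations with the quadratic upper
bound of~\cite{Miller}.
\end{proof}

We made no attempt to optimize the exponent $1.0002$, and the true exponents for
cographs and for separable permutations remain unknown. We also do not know
whether the exponent for $\TW_d$ is $O(d)$. Finally, our argument needs sparse
samples of the vertices to induce informative subgraphs at every scale. It
therefore leaves open whether the graphs of bounded twin-width and bounded
degree have labels of $(1+o(1))\log n$ bits.


\begin{thebibliography}{99}

\bibitem{AEPV}
M. Albert, M. Engen, J. Pantone, V. Vatter,
Universal layered permutations,
\emph{Electron. J. Combin.} 25 (2018).

\bibitem{ADK}
S. Alstrup, S. Dahlgaard, M. B. T. Knudsen,
Optimal induced universal graphs and adjacency labeling for trees,
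\emph{J. ACM} 64 (2017).

\bibitem{AHL}
S. Alstrup, E. B. Halvorsen, K. G. Larsen,
Near-optimal labeling schemes for nearest common ancestors,
in: \emph{Proc. SODA 2014}.

\bibitem{Arratia}
R. Arratia,
On the Stanley--Wilf conjecture for the number of permutations avoiding a given
pattern,
\emph{Electron. J. Combin.} 6 (1999).

\bibitem{AtkBea}
M. D. Atkinson, R. Beals,
Permutation involvement and groups,
\emph{Q. J. Math.} 52 (2001).

\bibitem{BCDE}
M. J. Bannister, Z. Cheng, W. E. Devanny, D. Eppstein,
Superpatterns and universal point sets,
\emph{J. Graph Algorithms Appl.} 18 (2014).

\bibitem{BDSZZ}
\'E. Bonnet, J. Duron, J. Sylvester, V. Zamaraev, M. Zhukovskii,
Small but unwieldy: a lower bound on adjacency labels for small classes,
\emph{SIAM J. Comput.} 53 (2024).

\bibitem{TW2}
\'E. Bonnet, C. Geniet, E. J. Kim, S. Thomass\'e, R. Watrigant,
Twin-width II: small classes,
\emph{Comb. Theory} 2 (2022); arXiv:2006.09877.

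\bibitem{TW1}
\'E. Bonnet, E. J. Kim, S. Thomass\'e, R. Watrigant,
Twin-width I: tractable FO model checking,
\emph{J. ACM} 69 (2022).

\bibitem{CSWY}
A. Chakrabarti, Y. Shi, A. Wirth, A. Yao,
Informational complexity and the direct sum problem for simultaneous message
complexity,
in: \emph{Proc. FOCS 2001}.

\bibitem{CouVan}
B. Courcelle, R. Vanicat,
Query efficient implementation of graphs of bounded clique-width,
\emph{Discrete Appl. Math.} 131 (2003).

\bibitem{CovTho}
T. M. Cover, J. A. Thomas,
\emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{DEGJMM}
V. Dujmovi\'c, L. Esperet, C. Gavoille, G. Joret, P. Micek, P. Morin,
Adjacency labelling for planar graphs (and beyond),
\emph{J. ACM} 68 (2021).

\bibitem{GavLab}
C. Gavoille, A. Labourel,
Shorter implicit representation for planar graphs and bounded treewidth graphs,
in: \emph{Proc. ESA 2007}.

\bibitem{HatHat}
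H. Hatami, P. Hatami,
The implicit graph conjecture is false,
in: \emph{Proc. FOCS 2022}.

\bibitem{KNR}
S. Kannan, M. Naor, S. Rudich,
Implicit representation of graphs,
\emph{SIAM J. Discrete Math.} 5 (1992).

\bibitem{Kitaev}
S. Kitaev,
\emph{Patterns in Permutations and Words}, Springer, 2011.

\bibitem{Leh}
E. Lehtonen,
Permutation groups arising from pattern involvement,
\emph{J. Algebraic Combin.} 52 (2020); arXiv preprint, May 2016.

\bibitem{LehPos}
E. Lehtonen, R. P\"oschel,
Permutation groups, pattern involvement, and Galois connections,
\emph{Acta Sci. Math. (Szeged)} 83 (2017).

\bibitem{MarTar}
A. Marcus, G. Tardos,
Excluded permutation matrices and the Stanley--Wilf conjecture,
\emph{J. Combin. Theory Ser. A} 107 (2004).

\bibitem{Miller}
A. Miller,
Asymptotic bounds for permutations containing many different patterns,
\emph{J. Combin. Theory Ser. A} 116 (2009).

\bibitem{Moon}
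J. W. Moon,
On minimal $n$-universal graphs,
\emph{Proc. Glasgow Math. Assoc.} 7 (1965).

\bibitem{Spinrad}
J. P. Spinrad,
\emph{Efficient Graph Representations}, Fields Institute Monographs 19,
Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
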